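# A short proof of the linear kernel for maximum parsimony distance, using two states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Kelk and Stougie proved that two unrooted binary phylogenetic trees that are irreducible under the cherry and chain reductions, and have at least $560k$ leaves, have maximum parsimony distance at least $k$. We give a short, self-contained proof: we draw one tree in a disc and greedily colour some pairs and triples of leaves red. The proof lowers $560$ to $75$ and uses only two states. It therefore also gives a linear kernel for bounded-state parsimony distance, which answers a question of Deen, van Iersel, Janssen, Jones, Murakami and Zeh.

## 1. Introduction

### Definitions

A *tree on $X$* is an unrooted tree with leaf set $X$ whose other vertices all have degree 3. The *parent* of a leaf is its unique neighbour. A *cherry* is a pair of leaves with the same parent. An *$r$-chain* is a sequence of $r$ leaves whose parents are distinct and form a path in that order. We also call a set of leaves a chain if some ordering of it is one.

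A *character* $\chi$ assigns a state, or colour, to each leaf. Its *parsimony score* $\ell_\chi(T)$ is the least number of bichromatic edges over all extensions of $\chi$ to the vertices of $T$. The *maximum parsimony distance* [4, 9] between two trees on $X$ is

$$d_{\rm MP}(T_1,T_2)=\max_\chi\,|\ell_\chi(T_1)-\ell_\chi(T_2)|.$$

For $2\le s\le\infty$, let $d^s_{\rm MP}$ be the same maximum taken over characters with at most $s$ states. Thus $d^2_{\rm MP}\le d^s_{\rm MP}\le d^\infty_{\rm MP}=d_{\rm MP}$. We write $d_{\rm TBR}$ for the tree bisection and reconnection distance [1], which plays no part in the main proof.

The *cherry rule* deletes one leaf of a cherry common to both trees. The *chain rule* shortens a common chain of length at least five to length four. A pair of trees to which neither rule applies is *irreducible*. Such a pair has no common cherry and no common 5-chain, and this is all we use. (The chain rule of [5] also covers chains that end in a cherry.)

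### Previous results

The best previous bound is the main theorem of Jones, Kelk and Stougie.

> **Theorem** [5, Theorem 1]. If $(T_1,T_2)$ is irreducible and $|X|\ge 560k$, then $d_{\rm MP}(T_1,T_2)\ge k$, and a witnessing character can be found in polynomial time.

They deduce a linear kernel for $d_{\rm MP}$, a $(560+\varepsilon)$-approximation algorithm, and the inequality $d_{\rm TBR}\le1120\,d_{\rm MP}$.

Their proof cuts $T_1$ into parts of at least 70 leaves and gives each part its own state. If this character is not a witness, they show that many parts span disjoint subtrees with small boundary in both trees. They then show that each such part contains a quartet on which the trees disagree, build a second character from these quartets, and optimize two parameters.

For a bounded number of states, Deen et al. [3] obtained a kernel with $O(k\log k)$ leaves, where $k=d^s_{\rm MP}$, and the bound $d_{\rm TBR}=O(d^s_{\rm MP}\log|X|)$. They use agreement forests and a primal–dual construction of "leg-disjoint" quartets. Their main open question is whether $d^s_{\rm MP}$ has a linear kernel.

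### What is new

**Theorem 1.** *Let $T_1,T_2$ be trees on the same $n\ge4$ leaves, with no common cherry and no common 5-chain. In $O(n^2)$ time one can find a two-state character $\chi$ with*

$$|\ell_\chi(T_1)-\ell_\chi(T_2)|\ \ge\ \frac{n+12}{75}.$$

This contains the theorem of [5], with $75$ in place of $560$ and with a two-state witness. The proof builds one character directly and relies on no earlier result about parsimony. It needs no quartets, agreement forests or optimal extensions, and it has no parameters to tune.

The idea is as follows. Against a blue background, a red cherry of $T_1$ costs at most 1 and a red 3-chain costs at most 2. In each case this is one less than the number of red leaves. If no two red leaves are consecutive in some planar drawing of $T_2$, then every red leaf costs a full unit in $T_2$. So each red cherry or 3-chain contributes 1 to the difference of the scores.

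Two ingredients are standard. Counting leaves by cherries and chains is the usual method in this area; see [5, Lemma 2]. Bounding a parsimony score from below by a circular ordering of the leaves is also well known; see for example [2]. The new step is the redrawing argument of Lemma 3, which connects the two.

## 2. Proof of Theorem 1

Let $c$ be the number of cherries of $T_1$. By symmetry, assume that $T_2$ has at most $c$ cherries. Since $n\ge4$, the cherries of each tree are pairwise disjoint, and $c\ge2$.

### Step 1. Find pairs and triples

**Lemma 2.** *For some $t\ge 0$ with*

$$n+12\le 15c+5t, \tag{1}$$

*the tree $T_1$ has $t$ 3-chains that are disjoint from each other and from its cherries, such that none of them contains a cherry of $T_2$ or forms a 3-chain of $T_2$ in any order.*

*Proof.* Delete all leaves of $T_1$ and suppress the vertices of degree 2. The result is a binary tree whose leaves are the $c$ cherry parents, so it has $2c-3$ edges. The suppressed vertices are the parents of the leaves outside cherries. These leaves therefore form at most $2c-3$ chains, one along each edge.

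Cut each chain into disjoint 5-chains, leaving at most four leaves over. At most $c$ of the 5-chains contain a cherry of $T_2$. Discard these, and let $t$ be the number that remain. Then

$$n\le 2c+4(2c-3)+5(c+t),$$

which is (1).

It remains to find a suitable triple in each remaining 5-chain $(x_1,\dots,x_5)$. Let $v_i$ be the parent of $x_i$ in $T_2$. These five vertices are distinct. Suppose that each of

$$\{v_1,v_2,v_3\},\qquad\{v_2,v_3,v_4\},\qquad\{v_3,v_4,v_5\}$$

induces a path in $T_2$. Then $v_1,\dots,v_5$ induce a connected subgraph. It is a path, because each $v_i$ has at most two non-leaf neighbours. The displayed sets must be its three subpaths on three vertices. The first and last share only $v_3$, so $v_3$ is the centre of the path and its neighbours are $v_2$ and $v_4$. Hence the path is $v_1v_2v_3v_4v_5$, and $(x_1,\dots,x_5)$ is a common 5-chain, a contradiction.

So some triple $\{x_i,x_{i+1},x_{i+2}\}$ is not a 3-chain of $T_2$. Take that triple. ∎

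Call the $c$ cherries of $T_1$ and these $t$ triples *blocks*. The blocks are pairwise disjoint. In $T_2$, the leaves of each block have distinct parents, and no block is a 3-chain.

### Step 2. Draw $T_2$ so that each block is spread out

A *drawing* of a tree is an embedding in a closed disc that meets the boundary circle exactly in the leaves. Two leaves are *consecutive* if they are next to each other on the circle. The tree cuts the disc into *regions*. Each region is bounded by an arc between two consecutive leaves and by the tree path joining them.

Every edge borders exactly two regions. Moreover,

> $(*)$ different edges never border the same two regions.

Indeed, cutting the circle at the arcs of the two regions beside an edge $e$ splits the leaves in the same way as deleting $e$ does. Different edges split the leaves differently, because no vertex has degree 2.

**Lemma 3.** *There is a drawing of $T_2$ in which no two leaves of the same block are consecutive.*

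*Proof.* Start with any drawing and treat the blocks one at a time. For a block $A$, we make its leaves pairwise non-consecutive without making any two leaves outside $A$ newly consecutive. Since the blocks are disjoint, this preserves all earlier work.

Erase the leaves of $A$ with their edges, and suppress their parents, which are distinct. What remains is a drawing of a tree $T'$ on $X\setminus A$, a set of at least two leaves. We keep this drawing fixed, and "region" now means a region of $T'$.

Each $a\in A$ is attached to an interior point of an edge of $T'$ and lies in one of the two regions bordering that edge. Call the other one the *opposite* region of $a$. A region is *occupied* if it contains a leaf of $A$, and *empty* otherwise. If the opposite region of $a$ is empty, we can *flip* $a$, that is, redraw $a$ and its edge in that region. This gives another drawing of $T_2$.

Suppose two leaves $a,b\in A$ lie in the same region $F$.

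* If one of them has an empty opposite region, flip it.
* Otherwise $A$ has a third leaf $z$, whose region $G\neq F$ is the opposite region of both $a$ and $b$. By $(*)$, $a$ and $b$ are attached to the unique edge of $T'$ between $F$ and $G$. The leaf $z$ is attached to a different edge, since $A$ is not a 3-chain of $T_2$. So the opposite region of $z$ is neither $F$ nor $G$, and is empty. Flip $z$, and then flip $a$ into $G$.

After either operation, all previously occupied regions are occupied, and so is one more. Hence after at most two rounds the leaves of $A$ lie in different regions, and no two of them are consecutive.

Two leaves outside $A$ are consecutive in $T_2$ exactly when they are the ends of the arc of an empty region. Every region that is empty at the end was empty at the start, so no new such pair has appeared. ∎

### Step 3. Colour greedily

Fix the drawing from Lemma 3. While any block remains, choose one, taking a pair if possible. Remove it, together with every block that has a leaf consecutive to one of its leaves.

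Suppose we choose $k_2$ pairs and $k_3$ triples. Each leaf is consecutive to two others. So choosing a pair removes at most 5 blocks, and choosing a triple removes at most 7. All pairs are gone before the first triple is chosen. Hence

$$c\le5k_2\qquad\text{and}\qquad c+t\le5k_2+7k_3,$$

and (1) gives

$$n+12\le10c+5(c+t)\le75k_2+35k_3\le75(k_2+k_3). \tag{2}$$

Let $\chi$ colour the $m=2k_2+3k_3$ leaves of the chosen blocks red and all other leaves blue. By Lemma 3 and the greedy rule, no two red leaves are consecutive.

**The score in $T_1$.** Colour the parents of the red leaves red, and all other internal vertices blue. A cherry with its parent is joined to the rest of the tree by one edge. A 3-chain with its parents is joined to the rest by two edges. Only these edges can be bichromatic, so

$$\ell_\chi(T_1)\le k_2+2k_3.$$

**The score in $T_2$.** Exactly $2m$ regions of the drawing lie between a red leaf and a blue leaf. In any extension of $\chi$, each of these regions has a bichromatic edge on its boundary path. An edge borders only two regions, so

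$$\ell_\chi(T_2)\ge m=2k_2+3k_3.$$

Subtracting and using (2),

$$\ell_\chi(T_2)-\ell_\chi(T_1)\ \ge\ k_2+k_3\ \ge\ \frac{n+12}{75}.$$

**Running time.** Store a drawing as the cyclic order of the edges at each vertex. A flip reverses this order at the parent of the flipped leaf, and the regions can be listed by one walk around the tree. Each of the three steps consists of $O(n)$ operations that take $O(n)$ time each. This proves Theorem 1. ∎

## 3. Consequences

The two corollaries use the following published facts, none of which was needed above.

* **(A)** The cherry and chain rules preserve $d^s_{\rm MP}$. This is proved in [7] for $s=\infty$ and in [3, Section 3] for all $2\le s\le\infty$.
* **(B)** Reducing a common cherry to one leaf, or shortening a common chain to three leaves, preserves $d_{\rm TBR}$. Also, $d_{\rm TBR}$ is at most the number of leaves [1].
* **(C)** $d_{\rm MP}\le d_{\rm TBR}$ [4, 9].

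**Corollary 4 (linear kernel).** *Let $2\le s\le\infty$ and $k=d^s_{\rm MP}(T_1,T_2)\ge1$. Exhaustive application of the cherry and chain rules gives a pair of trees with the same value of $d^s_{\rm MP}$ and at most $75k-12$ leaves.*

*Proof.* By (A), the reduced pair has distance $k\ge1$, so it has $n\ge4$ leaves. Theorem 1 gives $k\ge(n+12)/75$. ∎

For finite $s$, this answers the question of [3]. We do not claim that $75$ is optimal. For $s=\infty$, it is noted in [5] that these two rules cannot give a bound below $20k-12$.

**Corollary 5 (approximation).** *For any two trees on $X$, one can find in polynomial time a two-state character whose scores in the two trees differ by a number $g$ satisfying*

$$g\le d^2_{\rm MP}\le d_{\rm MP}\le d_{\rm TBR}\le75g.$$

*In particular, $d_{\rm TBR}\le75\,d^2_{\rm MP}$, and every $d^s_{\rm MP}$ has a polynomial-time 75-approximation.*

*Proof.* By (C), only the last inequality needs proof. Apply the reductions in (B) until neither applies or at most three leaves remain. This gives the restrictions $T_1',T_2'$ of the two trees to some $Y\subseteq X$, with the same TBR distance. If $|Y|\le3$, that distance is 0 and a constant character will do.

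Otherwise, after swapping the trees if necessary, Theorem 1 gives a two-state character $\chi'$ on $Y$ with

$$\ell_{\chi'}(T_2')-\ell_{\chi'}(T_1')\ge|Y|/75\ge d_{\rm TBR}/75.$$

The tree $T_1$ arises from $T_1'$ by subdividing edges and attaching subtrees. So an optimal extension of $\chi'$ to $T_1'$, found by dynamic programming, extends to $T_1$ with the same number of bichromatic edges. Let $\chi$ be the resulting character on $X$. Then $\ell_\chi(T_1)\le\ell_{\chi'}(T_1')$. Also $\ell_\chi(T_2)\ge\ell_{\chi'}(T_2')$, since restricting a colouring of $T_2$ to $T_2'$ cannot increase the number of bichromatic edges. Thus $g\ge d_{\rm TBR}/75$. ∎

Computing $d^2_{\rm MP}$ is APX-hard [6], so no approximation scheme for it exists unless P = NP.

**Remark (prescribing the sign).** The proof in [5] also lets one prescribe which tree has the larger score, although its theorem does not state this. With unboundedly many states, as in [5], the same follows from Theorem 1 with no loss in the constant.

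Suppose a red–blue character has score $m$ in $T_2$ and $m-g$ in $T_1$, with $g\ge1$. A two-state score is the size of a minimum edge cut between the red and the blue leaves. By Menger's theorem, $T_2$ therefore has $m$ edge-disjoint paths from red leaves to blue leaves, and they can be found in polynomial time. They are vertex-disjoint because $T_2$ is binary. Grow them into a partition of the vertices of $T_2$ into $m$ subtrees, and give each subtree its own state. This defines a character $\psi$ with $\ell_\psi(T_2)\le m-1$.

Now take any extension of $\psi$ to $T_1$ and delete its bichromatic edges. At most $m-g$ of the $m$ pairs of path ends stay connected, since the connected pairs give disjoint red–blue paths in $T_1$. Different pairs have different states, so there are at least $m+g$ components. Hence $\ell_\psi(T_1)\ge m+g-1$, and $\ell_\psi(T_1)-\ell_\psi(T_2)\ge g$.
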